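\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\bl}{{\boldsymbol\lambda}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
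\newtheorem{rmk}[equation]{Remark}

\begin{document}
\title{Hecke Modifications of Maximal Rank and Parametrizations\\ of Moduli of Principal Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the moduli space of principal $G$-bundles on a compact Riemann surface of genus $g\ge2$ is parametrized by a space of Hecke modifications of a fixed bundle, for every semisimple group of adjoint type, every genus and every topological type. The main step is a maximal rank theorem: for simple $G$, the modifications of a general bundle, of any prescribed types, sweep out a family of the largest dimension that a count of parameters allows. For the trivial bundle the corresponding statement is false. We bound its failure, and show that the trivial bundle can still serve as the base of a parametrization once the genus is large.
\end{abstract}

\section*{Introduction}

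The purpose of this paper is to decide when the Hecke modifications of a fixed principal bundle $Q$ fill out the moduli space. The model is A.N.\ Tjurin's description of vector bundles of rank $n$ and degree $ng$ \cite{Tjurin}, which J.\ Hurtubise extended to other degrees \cite{Hurtubise}. B.\ Enriquez and V.\ Rubtsov treated rank two bundles modified at fixed points \cite{ER}, and O.K.\ Sheinman counted the parameters of matrix divisors for semisimple groups \cite{Sheinman}.

The work closest to ours is that of M.L.\ Wong \cite{Wong}. He set up the deformation theory for an adjoint group $G$ and an arbitrary $Q$, and showed that a parametrization results when the number of parameters is right and a certain vector bundle $E$ has no first cohomology. Taking $Q$ trivial and the modifications in a maximal torus, he verified this for topologically trivial bundles of types $A_3$, $C_l$ and $D_l$ in even genus. That method requires the parameters to be shared equally among the root spaces, which is often impossible.

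We prove that such a parametrization exists for all adjoint semisimple groups, all curves of genus $g\ge2$ and all topological types (Theorem \ref{existence}). Behind this lies a sharper statement (Theorem \ref{maxrank}). If $G$ is simple and $Q$ is general, then a space of modifications of dimension $N$, of whatever types, dominates the moduli space exactly when $N\ge(g-1)\dim G$, and its classifying map is generically finite exactly when $N\le(g-1)\dim G$. This is a counterpart for Hecke modifications of Hirschowitz's lemma that the tensor product of two general vector bundles is non-special (see \cite[Theorem 1.2]{RT}), and of the symplectic and orthogonal variants due to I.\ Choe and G.H.\ Hitching \cite{CH1,CH2}.

Section \ref{spaces} recalls the spaces of modifications and the bundle $E$. In Section \ref{obstruction} we suppose that $H^1(E)$ never vanishes and study a general element of its dual, which is a Higgs field. Deforming this field shows that its centralizer cuts $E$ into two pieces, whose slopes are incompatible unless one piece is zero. The idea of deforming a general obstruction is borrowed from A.\ Schofield's work on quivers \cite{Schofield}, and one step uses D.\ Mumford's argument with traces of holomorphic $2$-forms \cite{Mumford}.

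Section \ref{rank} contains the maximal rank theorem. The same argument on the projective line shows that the summands of $E$ there differ in degree by at most $2$, a phenomenon also known for rational curves in Grassmannians \cite{CLV}. From this we obtain results for every $Q$. In particular, any space of modifications of the trivial bundle with $N\ge(g+1)\dim G$ is dominant, and for each $G$ the trivial bundle yields parametrizations, for every topological type, in all sufficiently large genera.

The last section carries out the counts for the individual groups. It also gives parametrizations based at the trivial bundle for $A_l$ in every genus and for $B_l$ in even genus, and shows that the families used in \cite{Wong} for $C_l$ and $D_l$ really do fail on hyperelliptic curves of odd genus. We do not settle whether the trivial bundle can always be used in small genus.

\section{Spaces of Hecke Modifications}\label{spaces}

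\subsection{Notation and Conventions}

Let $X$ be a compact Riemann surface of genus $g$ with canonical bundle $K$. Unless stated otherwise, $g\ge2$ and $G$ is simple of adjoint type. We write $\g,\ft,W,\rho,\theta$ for the Lie algebra, a Cartan subalgebra, the Weyl group, half the sum of the positive roots and the highest root. Cocharacters are regarded as elements of the Lie algebra, and the fundamental coweights $\omega_j$ are numbered as in \cite{Bourbaki}. The Killing form $\kappa$ identifies $\g$ with $\g^*$. A \emph{very general} point is one outside countably many proper subvarieties.

The $G$-bundles of topological type $\varepsilon\in\pi_1(G)$ form a smooth irreducible stack of dimension $(g-1)\dim G$. The stable ones are open and dense in it and have finite automorphism groups \cite{Ramanathan}; their moduli space is written $\NN_{G,\varepsilon}$.

Let $\mu_{\min}$ and $\mu_{\max}$ denote the extreme Harder--Narasimhan slopes of a non-zero vector bundle. In any genus, Riemann--Roch applied to quotients and to subbundles gives
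\begin{equation}\label{slopes}
H^1(V)=0\ \Longrightarrow\ \mu_{\min}(V)\ge g-1,\qquad H^0(V)=0\ \Longrightarrow\ \mu_{\max}(V)\le g-1 .
\end{equation}
Tensor products of semistable bundles are semistable \cite[Theorem 3.1.4]{HL}, so $\mu_{\min}(V\otimes V')=\mu_{\min}(V)+\mu_{\min}(V')$.

\subsection{The Deformation Bundle}

Let $\bl=(\lambda_1,\dots,\lambda_k)$, $k\ge1$, be non-zero dominant coweights. A \emph{modification of type $\bl$} of a $G$-bundle $Q$ is a $G$-bundle $P$ with an isomorphism $s:P\to Q$ away from distinct points $x_1,\dots,x_k$, such that $s=z^{\lambda_i}$ in a coordinate $z$ centred at $x_i$ and suitable trivializations. We call such trivializations \emph{normal}; locally they can be chosen holomorphically in families. The topological type of $P$ is $\varepsilon(Q)+\sum[\lambda_i]$.

The modifications form a smooth irreducible variety $\Gr_Q^\bl$. It is fibred over the space of the $x_i$, and the fibre is the product of the Bruhat cells $\Gr_G^{\lambda_i}$, which are rational varieties of dimension $2\langle\lambda_i,\rho\rangle$ \cite[\S1]{Wong}. Its dimension is therefore
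\[
N=\sum_{i=1}^k d(\lambda_i),\qquad d(\lambda):=2\langle\lambda,\rho\rangle+1 .
\]
Up to and including Theorem \ref{maxrank}, we also allow some of the $x_i$ to be \emph{pinned} at prescribed points of $X$, each of which lowers $N$ by one. The other points are called \emph{mobile}.

By means of $s$, we regard $\ad P$ and $\ad Q$ as lattices in the same Lie algebra over $\C(X)$. Define
\begin{equation}\label{Edef}
E:=\ad P+\ad Q+\sum_{x_i\text{ mobile}}\OO\cdot z^{-1}\lambda_i ,
\end{equation}
where the $i$th term of the last sum is taken at $x_i$, in a normal trivialization. A first-order variation $(1+\epsilon u)(z-\epsilon a)^{\lambda_i}$ of $s$, with $u\in\ad Q$ and $a\in\C$, has $\dot ss^{-1}=u-az^{-1}\lambda_i$, and it is trivial exactly when this lies in $\ad P$. So $E$ is independent of the choices, and $H^0(E/\ad P)$ is the tangent space to $\Gr_Q^\bl$. Up to sign, the Kodaira--Spencer map is the middle arrow of
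\[
H^0(E)\to H^0(E/\ad P)\to H^1(\ad P)\to H^1(E)\to0 .
\]
For fundamental coweights at mobile points, $E$ is the bundle obtained in \cite[\S3]{Wong} from the wonderful compactification. We have $\deg E=N$ and $\chi(E)=N-(g-1)\dim G$, and
\begin{equation}\label{Edual}
E^*=\{\phi\in\ad P\cap\ad Q\ :\ \kappa(\lambda_i,\phi(x_i))=0\text{ at each mobile }x_i\}.
\end{equation}

Following \cite[\S4.1]{Wong}, we say that $\Gr_Q^\bl$ \emph{parametrizes} $\NN_{G,\varepsilon}$ if its members have topological type $\varepsilon$ and
\begin{equation}\label{param}
N=(g-1)\dim G+\dim\Aut Q,\qquad H^1(E)=0\ \text{ for some modification.}
\end{equation}
Equivalently, $H^1(E)=0$ and $H^0(E)=H^0(\ad Q)$ for some modification. A dense open subset of $\Gr_Q^\bl$ then consists of stable bundles, and on it the Kodaira--Spencer map is surjective, with kernel the tangent space to the orbit of $\Aut Q$.

\section{Deformation Theory of a General Obstruction}\label{obstruction}

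\subsection{The Space of Obstructions}

By Serre duality, $H^1(E)^*=H^0(E^*\otimes K)$. We will study sections of $E^*\otimes M$ in two situations at once:
\begin{enumerate}
\item[(I)] $g\ge2$, $M=K$, and $Q$ varies among the bundles of one topological type;
\item[(II)] $X=\PP^1$, $M=\OO(m-1)$ with $m\ge1$, and $Q$ is trivial.
\end{enumerate}
In each we need a family of bundles $Q$, over a base $U$, whose Kodaira--Spencer map is surjective. In case (II), $U$ is a point. In case (I), fix a bundle $Q_0$ and a point $y$ other than the pinned ones. Since $\g$ is spanned by nilpotent elements, $H^1(\ad Q_0)$ is spanned by principal parts $z^{-n_j}e_j$ at $y$ with the $e_j$ nilpotent. Regluing $Q_0$ at $y$ by $\prod_j\exp(t_jz^{-n_j}e_j)$ gives an algebraic family over an affine space, and we take for $U$ a Zariski neighbourhood of the origin.

Let $\HH\to U$ be the smooth irreducible variety with fibres $\Gr_Q^\bl$. \emph{Throughout this section we assume that $H^0(E^*\otimes M)\ne0$ at every point of $\HH$.} Over the open set where their dimension is least, these spaces form a vector bundle, whose total space we call $Z$. We fix a very general point $b=(Q,P,s,\phi)$ of $Z$.

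\subsection{The Centralizer}

Choose a rational section of $M$, so that $\phi$ becomes a non-zero element of the generic fibre of $\ad Q$. Let $\fc$ be its centralizer and $\phi_s$ its semisimple part. Let $S$ be the smallest torus, in the generic fibre of the group scheme of automorphisms of $Q$, whose Lie algebra $\fa$ contains $\phi_s$. Let $\pi:\widetilde X\to X$ be a Galois cover which splits $S$, and $Y$ the lattice of cocharacters of $S$ over $\widetilde X$. The form $\kappa$ is positive definite on $Y$, and the minimality of $S$ says that
\begin{equation}\label{minimal}
\kappa(\xi,\phi_s)\ne0\quad\text{for all non-zero }\xi\in Y\otimes\Q .
\end{equation}
Now $\fa$ is central in $\fc$. Setting $\ff:=\fc\cap\fa^\perp$, we have
\[
\fc=\fa\oplus\ff,\qquad \fc^\perp=\operatorname{im}(\ad\phi),\qquad \ff^\perp=\fc^\perp\oplus\fa .
\]

\begin{lem}\label{derivatives}
Let $x\in X$ lie outside a suitable finite set, and differentiate along a tangent vector to $X\times Z$ at $(x,b)$, in any local trivializations.
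\begin{enumerate}
\item[(a)] The derivative $\dot\phi$ lies in $\ff^\perp$.
\item[(b)] The derivative of $\ff$, an element of $\Hom(\ff,\g/\ff)$, has the form $\ad\nu$ with $\nu\in\g$.
\item[(c)] If $\dot\phi=0$, then the cocharacters of $S$ have derivative zero.
\end{enumerate}
\end{lem}

\begin{proof}
Over an algebraic closure of $\C(X\times Z)$, the universal $\phi$ can be written $\Ad\gamma\,(t+n)$, where $t$ has values in $\ft$ and $n$ is nilpotent and commutes with $t$. The centralizer of $t$ is a constant Levi subalgebra, which has finitely many nilpotent orbits, so $n$ can be taken constant. This expression holds locally on a dense open subset of $X\times Z$. It holds in any trivializations, because $n$ is conjugate in the Levi subgroup to its non-zero multiples.

Let $\fa_0$ be the smallest rational subspace of $\ft$ containing the values of $t$. There are only countably many rational subspaces, so $\fa_0$ remains the smallest on $X\times\{b\}$. Thus $\fa$, $\fc$, $\ff$ and the elements of $Y$ are the images under $\Ad\gamma$ of constant subspaces and elements of $\g$. With $\nu=\dot\gamma\gamma^{-1}$ this gives (b), and $\dot\phi=[\nu,\phi]+\Ad\gamma\,(\dot t)$ gives (a). The two terms lie in $\fc^\perp$ and $\fa$, so $\dot\phi=0$ forces $\nu\in\fc$, which gives (c).
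\end{proof}

\subsection{Infinitesimal Deformations}

Let $X_0:=X\setminus\{x_1,\dots,x_k\}$, let $X_1$ be a union of small disjoint discs about the $x_i$, and let $X_{01}:=X_0\cap X_1$. This Stein cover computes coherent cohomology. We shrink the discs so that all the bundle maps below have constant rank on $X_{01}$.

A first-order deformation of $(Q,P,s)$ is trivial over $X_0$ and has the normal form $(z-\epsilon a_i)^{\lambda_i}$ over $X_1$, with $a_i=0$ at pinned points. It is therefore described by $a=(a_i)$ and a regluing cocycle $\eta\in\Gamma(X_{01},\ad Q)$. Write $\phi'=d\phi/dz$ in the normal trivialization of $Q$. An extension of $\phi$ to this deformation is given by its derivatives $\psi_0,\psi_1$ over $X_0,X_1$, subject to
\begin{equation}\label{cocycle}
\psi_0\in E^*\otimes M,\qquad \psi_1+a_i\phi'\in E^*\otimes M\ \text{ near }x_i,\qquad \psi_0-\psi_1=[\eta,\phi].
\end{equation}
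By the choice of $U$, every pair $(a,\eta)$ comes from a tangent vector to $\HH$. Since $h^0(E^*\otimes M)$ is constant on the base of $Z$, the formation of $Z$ commutes with base change. Hence:
\begin{enumerate}
\item[(T1)] every solution $(a,\eta,\psi_0,\psi_1)$ of \eqref{cocycle} comes from a tangent vector to $Z$ at $b$;
\item[(T2)] every pair $(a,\eta)$ is part of a solution.
\end{enumerate}

Let $F\subseteq E$ and $F^\perp\subseteq E^*$ be the subbundles with generic fibres $\ff$ and $\ff^\perp$, so that
\begin{equation}\label{Fseq}
0\to F^\perp\otimes M\to E^*\otimes M\to F^*\otimes M\to0
\end{equation}
is exact. Let $\EE$ be the lattice obtained from $E^*\otimes M$ by adjoining $\phi'$ at each mobile point; note that $z\phi'\in E^*\otimes M$. Put $C:=\EE/(\EE\cap\fc^\perp)$. By Lemma \ref{derivatives}(a), $\phi'$ lies in $\ff^\perp$, so there is an exact sequence of vector bundles
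\begin{equation}\label{Cseq}
0\to R\to C\to F^*\otimes M\to0
\end{equation}
in which $R$ has generic fibre $\fa$. Finally, let $I$ be the subbundle of $\Hom(F,E/F)$ whose generic fibre consists of the maps $\ad\nu$.

\begin{lem}\label{cohomology}
\begin{enumerate}
\item[(a)] Every section of $C$ is induced by the derivative of $\phi$ along a tangent vector to $Z$. Consequently $H^0(R)=H^0(C)$.
\item[(b)] The map $H^1(E^*\otimes M)\to H^1(C)$ is an isomorphism.
\item[(c)] $H^1(I)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Lift a section of $C$ to $\psi_j\in\Gamma(X_j,\EE)$, $j=0,1$. Then $\psi_0-\psi_1=[\eta,\phi]$ for some $\eta$, and by the definition of $\EE$ there is an $a$ for which \eqref{cocycle} holds. So (a) follows from (T1) and Lemma \ref{derivatives}(a).

The map in (b) is onto because $E^*\otimes M\to C$ is generically onto. A cocycle in its kernel has the form $\psi_0-\psi_1-[\eta,\phi]$ with $\psi_j\in\Gamma(X_j,\EE)$. Choose $a$ with $\psi_1+a_i\phi'\in E^*\otimes M$, and by (T2) complete $(a,\eta)$ to a solution $(a,\eta,\tilde\psi_0,\tilde\psi_1)$. The cocycle is then $(\psi_0-\tilde\psi_0)-(\psi_1-\tilde\psi_1)$, which is a coboundary in $E^*\otimes M$.

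For (c), write a given cocycle as $\ad\eta$, and take a tangent vector to $Z$ lying over $(0,\eta)$. A saturated subsheaf of $E$ on $X\times Z$ is a subbundle outside codimension two, so $F$ extends to a subbundle on a neighbourhood of $X\times\{b\}$. Since $a=0$, the lattice $E$ is constant in our trivializations over $X_0$ and $X_1$. The derivatives $\dot F_j$ of $F$ are thus holomorphic sections of $\Hom(F,E/F)$ over $X_j$. They lie in $I$ by Lemma \ref{derivatives}(b), and $\dot F_0-\dot F_1=\ad\eta$.
\end{proof}

\begin{prop}\label{slopeprop}
Suppose that $H^1(R)=0$. Then $H^1(F^\perp\otimes M)=0$, and either $F=0$ or
\[
2g-2\le\mu_{\min}(F^*\otimes M)\le\mu_{\max}(F^*\otimes M)\le g-1 .
\]
\end{prop}

\begin{proof}
Sequence \eqref{Cseq} and Lemma \ref{cohomology}(a) give $H^0(F^*\otimes M)=0$ and $H^1(C)\cong H^1(F^*\otimes M)$. Sequence \eqref{Fseq} and Lemma \ref{cohomology}(b) then give $H^1(F^\perp\otimes M)=0$. The upper bound follows from \eqref{slopes}.

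Since $\Hom(F,E/F)=\Hom(F^\perp,F^*)$, there is a bundle map
\[
I\otimes(F^\perp\otimes M)\to F^*\otimes M .
\]
Both factors on the left have no first cohomology, so the lower bound follows once we know that this map is generically onto. If it is not, there is a non-zero $u\in\ff$ with $[\g,u]\subseteq\ff$, and then $\ad\phi\circ\ad u=0$. But the pairs $([v],[u])\in\PP(\g)\times\PP(\g)$ with $\ad v\circ\ad u=0$ form a closed $G$-stable set. Were it non-empty, it would contain a Borel fixed point, necessarily $([e_\theta],[e_\theta])$ with $e_\theta$ a highest root vector. This is impossible, as $(\ad e_\theta)^2\ne0$.
\end{proof}

\begin{rmk}\label{otherlattices}
This subsection applies equally to any lattice which agrees with $\ad Q$ away from the $x_i$ and is given at $x_i$, in every coordinate and normal trivialization, by one fixed lattice stable under $z\,d/dz$.
\end{rmk}

\subsection{The Toral Part}

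It remains to prove that $H^1(R)=0$. Let $u\mapsto u_\fa$ be the projection $\fc\to\fa$ along $\ff$. Dualizing \eqref{Cseq}, we see that $D:=R^*\otimes M$ is the lattice
\[
D=\{u_\fa\ :\ u\in\fc\cap E,\ \ \kappa(u,\phi')\text{ is regular at the mobile points}\}.
\]

Let $B$ be the component through $b$ of the subscheme of $Z$ on which the point of $U$ and the section $\phi$ of $\ad Q\otimes M$ are constant. By generic smoothness, $B$ is smooth at $b$. The objects $S$, $Y$ and $\widetilde X$ do not change along $B$, and we now move $b$ to a very general point of $B$. By \eqref{minimal} we can so arrange that
\begin{enumerate}
\item[($*$)] if $x_i$ is not constant on $B$, then at $b$ it is not a branch point of $\pi$, and none of the sections $\kappa(\xi,\phi_s)$ of $\pi^*M$, with $0\ne\xi\in Y\otimes\Q$, vanishes over it.
\end{enumerate}

\begin{lem}\label{integral}
We have $\pi^*D\subseteq Y\otimes\OO_{\widetilde X}$.
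\end{lem}

\begin{proof}
Let $u$ be a local section as in the description of $D$, and let $\tau_\chi$ be the trace of $\ad u$ on the weight space $\g_\chi$ of $S$. Then
\begin{equation}\label{traces}
\kappa(\xi,u_\fa)=\sum_\chi\langle\xi,\chi\rangle\,\tau_\chi\qquad(\xi\in Y).
\end{equation}
Away from the $x_i$, $u$ is a section of $\ad Q$. Its eigenvalues are bounded, so the $\tau_\chi$ are regular.

At $x_i$, write $\lambda=\lambda_i$ and $u=u_Q+u_P-az^{-1}\lambda$, with $u_Q\in\ad Q$, $u_P\in\ad P$ and $a\in\C$; here $a=0$ if $x_i$ is pinned. We claim that the variation $(1+\epsilon u_Q)(z-\epsilon a)^\lambda$ of $s$ is tangent to $B$. In the normal trivialization for this variation $\phi$ has derivative $-[u_Q,\phi]$, so we must show that
\[
\psi:=-[u_Q,\phi]+a\phi'
\]
lies in $E^*\otimes M$. Trivialize $M$ near $x_i$. Clearly $\psi\in\ad Q$. The element $\delta:=\phi'-[z^{-1}\lambda,\phi]$ is the derivative of $\phi$ in the trivialization of $P$, so it lies in $\ad P$. As $[u,\phi]=0$, we get $\psi=[u_P,\phi]+a\delta\in\ad P$. Finally, modulo regular functions,
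\[
\kappa(u,\phi')\equiv\kappa(u_P,[z^{-1}\lambda,\phi])-a\,\kappa(z^{-1}\lambda,\delta)=-z^{-1}\kappa(\lambda,\psi).
\]
So $\kappa(\lambda,\psi(x_i))=0$ if $x_i$ is mobile, and the claim follows from \eqref{Edual}.

Let $w$ be a coordinate at a point of $\widetilde X$ over $x_i$. By ($*$), the point $x_i$ lifts along $B$ to a point $w=w_0$ which varies holomorphically. Let $\sigma$ be a local generator of the line subbundle $\det\g_\chi$ of an exterior power of $\pi^*\ad Q$. Since $b$ is general in $B$, near $b$ we have
\[
s^{-1}\sigma=(w-w_0)^{n_\chi}\sigma_1 ,
\]
where $n_\chi$ is an integer and $\sigma_1$ is holomorphic and nowhere zero. Differentiate this along the tangent vector just found. We have $\dot ss^{-1}\equiv u$ modulo $\ad P$, and $u\cdot\sigma=\tau_\chi\sigma$. It follows that $\tau_\chi-n_\chi\dot w_0/(w-w_0)$ is regular. By \eqref{traces}, the polar part of $u_\fa$ is therefore $\dot w_0\,\xi/(w-w_0)$ for some $\xi\in Y\otimes\Q$.

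Suppose that this is not zero. Then $x_i$ is not constant on $B$. The nilpotent part of $\phi$ commutes with $u$, so $\kappa(u_\fa,\phi_s)=\kappa(u,\phi)$, and this is regular because $u\in E$. As $\phi_s$ has bounded eigenvalues, $\kappa(\xi,\phi_s)$ must vanish at $w_0$, contrary to ($*$).
\end{proof}

\begin{lem}\label{anisotropic}
In case (I), no non-zero cocharacter of $S$ is defined over $\C(X)$.
\end{lem}

\begin{proof}
Let $\xi\neq0$ be such a cocharacter. The sums of its weight spaces of weight at least $n$ define a filtration of $\ad Q$ by subbundles, and hence a line bundle
\[
L(\xi):=\bigotimes_n(\det\operatorname{gr}_n\ad Q)^{\otimes n}.
\]
The cocharacters of $S$ form a local system with finite monodromy on a dense open subset of $X\times Z$, and this subset is a topological fibre bundle over a Zariski neighbourhood of $b$. So $\xi$ extends over a finite \'etale cover of that neighbourhood, with branches $\xi_1=\xi,\xi_2,\dots,\xi_r$ at $b$. As $b$ is very general, the filtrations vary as subbundles near $b$, and the $L(\xi_j)$ are the branches of an algebraic map to $\Pic X$.

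Since $g\ge2$, there is a non-zero translation-invariant holomorphic $2$-form $\Omega$ on $\Pic X$. A rational map from a smooth projective variety to an abelian variety is regular, and the trace of a holomorphic form under a generically finite morphism of smooth projective varieties is holomorphic (cf.\ \cite{Mumford}). Hence
\[
\Theta:=\sum_jL(\xi_j)^*\Omega
\]
extends holomorphically to a smooth compactification of $Z$. The subvariety of $Z$ through $b$ on which the $x_i$ are constant is a vector bundle over an open subset of $U\times\prod\Gr_G^{\lambda_i}$. It is rational, so $\Theta$ restricts to zero on it.

On the other hand, for any $\beta\in\Gamma(X_{01},\OO)$, the quadruple $(0,\beta\xi,0,0)$ solves \eqref{cocycle}, and so gives a tangent vector $v_\beta$ to this subvariety. By Lemma \ref{derivatives}(c), the filtrations are constant along $v_\beta$ over both $X_0$ and $X_1$, and only the gluing changes. The derivative of $L(\xi_j)$ is therefore $\kappa(\xi_j,\xi)[\beta]\in H^1(\OO)$. Thus
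\[
\Theta(v_\beta,v_{\beta'})=\Omega([\beta],[\beta'])\sum_j\kappa(\xi_j,\xi)^2 .
\]
The $\kappa(\xi_j,\xi)$ are integers and $\kappa(\xi,\xi)>0$, so this is non-zero for suitable $\beta,\beta'$, a contradiction.
\end{proof}

\begin{cor}\label{Rvanish}
In both cases $H^1(R)=0$. In case (II), $R$ is generated by its global sections.
\end{cor}

\begin{proof}
In case (I), $H^1(R)^*=H^0(D)$. By Lemma \ref{integral} this lies in the Galois invariants of $Y\otimes\C$, which vanish by Lemma \ref{anisotropic}. In case (II), $H^1(R(-1))^*=H^0(D(-m))$, which vanishes by Lemma \ref{integral} because $m\ge1$. So the summands of $R$ have non-negative degree.
\end{proof}

\section{The Rank of the Kodaira--Spencer Map}\label{rank}

\subsection{Modifications of a General Bundle}

\begin{thm}\label{maxrank}
Let $G$ be simple of adjoint type and let $X$ be any curve of genus $g\ge2$. Fix any types $\bl$, with any of the points pinned at any distinct positions, and let $Q$ be a general bundle of any topological type. Then for a general modification in $\Gr_Q^\bl$,
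\[
H^0(E)=0\quad\text{or}\quad H^1(E)=0 .
\]
In particular, the Kodaira--Spencer map is generically injective if $N\le(g-1)\dim G$ and generically surjective if $N\ge(g-1)\dim G$. The space $\Gr_Q^\bl$ parametrizes the moduli space if and only if $N=(g-1)\dim G$.
\end{thm}

\begin{proof}
By semicontinuity and irreducibility, it suffices to find one point of $\HH$ at which one of the two groups vanishes. If $H^1(E)$ vanishes nowhere, we are in case (I) of Section \ref{obstruction}. Since $2g-2>g-1$, Corollary \ref{Rvanish} and Proposition \ref{slopeprop} force $F=0$. Hence $F^\perp=E^*$, and $H^0(E)^*=H^1(F^\perp\otimes K)=0$. The remaining assertions follow from $\chi(E)=N-(g-1)\dim G$ and the finiteness of $\Aut Q$.
\end{proof}

From now on all points are mobile.

\subsection{Modifications on the Projective Line}

Call a coweight $\lambda$ \emph{deep} if $\langle\lambda,\alpha\rangle\ge|W|\dim G$ for every positive root $\alpha$.

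\begin{prop}\label{line}
For a general modification of type $\bl$ of the trivial bundle on $\PP^1$, the degrees of the summands of $E$ differ by at most $2$. If some $\lambda_i$ is deep, they differ by at most $1$.
\end{prop}

\begin{proof}
Let $m-1$ be the least degree of a summand; as $E\supseteq\g\otimes\OO$, we have $m\ge1$. With $M=\OO(m-1)$ we are in case (II). By Corollary \ref{Rvanish} and Proposition \ref{slopeprop}, with $g=0$, the outer terms of \eqref{Fseq} have no summand of degree less than $-2$. The same is then true of $E^*\otimes M$, which is the first assertion.

Now let $\lambda_1$ be deep, and suppose that $E$ has a summand of degree $m+1$. Then $H^1(E^*\otimes M)\ne0$, so $F\ne0$. The subspace $\fa_0$ in the proof of Lemma \ref{derivatives} is therefore not all of $\ft$. Choose $0\ne\zeta\in\ft$ orthogonal to it. The invariant polynomial on $\g$ which restricts to $\prod_{w\in W}\kappa(w\zeta,\cdot)$ on $\ft$ vanishes on $\phi$, at every point of $Z$.

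Put $r=\dim G$. In a normal trivialization at $x_1$, and modulo $z^{r|W|}$, the section $\phi$ lies in the negative Borel subalgebra. Hence $\prod_w\kappa(w\zeta,\phi)\equiv0$ modulo $z^{r|W|}$, and one of the factors vanishes to order $r$. Two normal trivializations of $Q$ differ by an element of $G(\OO)\cap z^{\lambda_1}G(\OO)z^{-\lambda_1}$, which lies in the negative Borel subgroup modulo $z^{r|W|}$. So the vanishing of a given factor to order $r$ is a well-defined closed condition on $Z$. As $Z$ is irreducible, one $w$ serves at all points.

Let $E':=E+\OO\cdot z^{-r}w\zeta$ at $x_1$. We have shown that $E'^*\otimes M$ has the same sections as $E^*\otimes M$, so it gives rise to the same variety $Z$, and Remark \ref{otherlattices} applies to it. Let $R'\subseteq R$ be the corresponding bundle. By Lemma \ref{cohomology}(a), every section of $R$ comes from a tangent vector to $Z$, and hence is a section of $R'$. Since $R$ is globally generated, $R'=R$, and $H^1(R')=0$. As before, $E'^*\otimes M$ has no summand of degree less than $-2$. It also has a section, so $h^1(E'^*\otimes M)\le r-1$. But Riemann--Roch gives
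\[
h^1(E'^*\otimes M)=h^1(E^*\otimes M)+\deg E'-\deg E\ge1+(r-1),
\]
a contradiction.
\end{proof}

\subsection{Modifications of an Arbitrary Bundle}

We return to a curve of genus $g\ge2$. Let $Q$ be any $G$-bundle and let $m\ge1$ be such that
\begin{equation}\label{mcond}
H^0\big(\ad Q\otimes K(-mx)\big)=0\quad\text{for some }x\in X .
\end{equation}
If $Q$ is trivial, we may take $m=g$, with $x$ not a Weierstrass point. If $Q$ is semistable, then so is $\ad Q$, and we may take $m=2g-1$.

\begin{lem}\label{transfer}
Suppose that some modification of type $\bl$ of the trivial bundle on $\PP^1$ has $H^0(E^*(m-1))=0$. Then $H^1(E)=0$ for a general modification in $\Gr_Q^\bl$.
\end{lem}

\begin{proof}
We may assume that the given modification is supported in $\C$. Choose a coordinate $z$ centred at $x$ and a trivialization of $Q$ near $x$. By \eqref{mcond}, $H^0(\ad Q\otimes K)$ has a basis $\phi_j(z)\,dz$ whose leading terms $v_jz^{n_j}$ are linearly independent and have $n_j<m$.

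For small $t\ne0$, the map $z\mapsto tz$ carries the given modification to a modification of $Q$ supported near $x$. The sections of the resulting $E^*\otimes K$ correspond to those linear combinations of the functions $t^{-n_j}\phi_j(tz)$ which satisfy the finitely many linear conditions defining $E^*\subseteq\g\otimes\OO$ on $\PP^1$. As $t\to0$, these functions tend to the $v_jz^{n_j}$, no non-zero combination of which satisfies the conditions. Hence $H^0(E^*\otimes K)=0$ for small $t$.
\end{proof}

\begin{thm}\label{anyQ}
Let $Q$ satisfy \eqref{mcond}. Then $\Gr_Q^\bl$ has generically surjective Kodaira--Spencer map in each of the following cases:
\begin{enumerate}
\item[(a)] $N\ge(m+1)\dim G$;
\item[(b)] $N\ge m\dim G$ and some $\lambda_i$ is deep.
\end{enumerate}
\end{thm}

\begin{proof}
On $\PP^1$, the bundle $E$ has degree $N$ and rank $\dim G$. In either case Proposition \ref{line} shows that it has no summand of degree less than $m$, so Lemma \ref{transfer} applies.
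\end{proof}

\begin{cor}\label{largegenus}
There is a constant $g_0(G)$ such that, on every curve of genus $g\ge g_0(G)$ and for every $\varepsilon$, the space $\NN_{G,\varepsilon}$ is parametrized by modifications of the trivial bundle.
\end{cor}

\begin{proof}
Fix a deep coweight $\lambda_1$ in the class $\varepsilon$. The coweights $\theta^\vee$ and $2\theta^\vee$ have trivial class, and the numbers $d(\theta^\vee)$ and $d(2\theta^\vee)=2d(\theta^\vee)-1$ are coprime. So for all large $g$, we can add modifications of these two types to reach $N=g\dim G$. Now apply Theorem \ref{anyQ}(b) with $m=g$.
\end{proof}

\section{Calculations for the Simple Groups}

\begin{thm}\label{existence}
Let $G$ be semisimple of adjoint type, let $X$ be any curve of genus $g\ge2$ and let $\varepsilon\in\pi_1(G)$. Then $\NN_{G,\varepsilon}$ is parametrized by a space of Hecke modifications of a fixed bundle $Q$. If $G$ is simple, then $Q$ can be taken stable, except precisely when $g=2$ and $G$ is of type $F_4$ or $E_8$.
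\end{thm}

An adjoint group is a product of simple ones, and if each modification is made in a single factor, then $E$ is a direct sum over the factors. It therefore suffices to treat simple groups, which we do in the next two subsections.

\subsection{Stable Base Bundles}

We are free to choose the topological type of $Q$. So by Theorem \ref{maxrank}, a stable $Q$ can be used if and only if $(g-1)\dim G$ is a sum of numbers $d(\lambda)$. Since $2\langle\omega_j,\rho\rangle$ is the coefficient of the $j$th simple root in $2\rho$, the tables of \cite{Bourbaki} give the following.
\begin{equation}\label{table}
\begin{array}{c|l|l|c}
G&\bl&N&N/\dim G\\ \hline
A_l&\omega_1\ (l-1\text{ times}),\ 2\omega_1&(l-1)(l+1)+(2l+1)&1\\
B_l&(l+1)\omega_1&(l+1)(2l-1)+1&1\\
C_l&\omega_1\ (l\text{ times})&l(2l+1)&1\\
D_l&\omega_1\ (l\text{ times})&l(2l-1)&1\\
G_2&\omega_2,\ \omega_2&7+7&1\\
E_6&\omega_1,\ 2\omega_3&17+61&1\\
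E_7&2\omega_3&133&1\\
F_4&\omega_2,\ \omega_2+\omega_3&31+73&2\\
F_4&\omega_4,\ 6\omega_4&23+133&3\\
E_8&\omega_5,\ \omega_1+\omega_3&221+275&2\\
E_8&\omega_5,\ 9\omega_8&221+523&3
\end{array}
\end{equation}
Concatenating these lists covers every pair $(G,g)$ other than $(F_4,2)$ and $(E_8,2)$.

In those two cases we would need $\dim G=k+2\sum\langle\lambda_i,\rho\rangle$, so $k$ would be even. For $F_4$, the numbers $\langle\omega_j,\rho\rangle$ are $8,15,21,11$. This forces $k=2$, but $25$ is not a sum of such numbers. For $E_8$ they are $46,68,91,135,110,84,57,29$. This forces $k=2$ or $4$, but neither $123$ nor $122$ is a sum of such numbers. So no stable $Q$ will do.

\subsection{Calculations for $F_4$ and $E_8$ in Genus Two}

Let $\g=\g_{-2}\oplus\dots\oplus\g_2$ be the grading by $\theta^\vee$, in which $\g_{\pm2}$ are lines. Let $L$ be the centralizer of $\theta^\vee$. Its adjoint group $\bar L$ has type $C_3$ or $E_7$. Take the types listed for $\bar L$ in \eqref{table}, and lift them to dominant coweights $\lambda_1,\dots,\lambda_k$ of $G$.

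Consider the torus bundle induced by $-\theta^\vee$ from a line bundle of degree one, twisted by a general topologically trivial torus bundle. Its root line bundles in $\g_{-j}$ are general of degree $j$, for $j=1,2$. By semicontinuity, a general $L$-bundle $P$ of the same topological type has the following properties: $(\ad P)_{-1}$ has no cohomology, and the line bundle $\Lambda:=(\ad P)_{-2}$ has $h^0=1$ and $h^1=0$. Here $(\ad P)_j$ is the bundle associated to $\g_j$.

By Theorem \ref{maxrank}, the $\bar L$-bundle induced by $P$ is a modification of the chosen types whose deformation bundle $\bar E$ has no cohomology. Lift this modification to $L$ by means of the $\lambda_i$, and add a modification of the central type $n\theta^\vee$ at a further point $x_0$. This exhibits $P$ as a modification of an $L$-bundle $Q$, and we regard both as $G$-bundles. As the types are dominant,
\begin{equation}\label{graded}
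E=\Lambda\oplus(\ad P)_{-1}\oplus E_0\oplus\fu,\qquad\fu:=(\ad Q)_1\oplus(\ad Q)_2 ,
\end{equation}
where $E_0$ is an extension of $\bar E$ by $\OO(x_0)\cdot\theta^\vee$. Thus $E_0$ has the cohomology of $\OO(x_0)$, and $h^0(E_0)=h^1(E_0)=1$. We take $n$ so large that $H^1(\fu)=0$.

Now reglue both $P$ and $Q$ by $\exp\eta$, where $\eta$ is a cocycle with values in $(\ad P)_2=\Lambda^{-1}\subseteq(\ad Q)_2$. Since $H^1(\fu)=0$, the result is a modification of the same bundle $Q$, of the same types. Its bundle $E$ is filtered, with the graded pieces shown in \eqref{graded}. Because $[\g_2,\g_{-2}]=\C\theta^\vee$, the connecting map
\[
H^0(\Lambda)\to H^1(E_0)=H^1(\OO(x_0))
\]
is multiplication by $\eta$, up to a non-zero constant. A non-zero section of $\Lambda$ induces a surjection $H^1(\Lambda^{-1})\to H^1(\OO(x_0))$, so we can choose $\eta$ to make the connecting map an isomorphism. Then $H^1(E)=0$ and $h^0(E)=h^0(\fu)+1$. But $\ad Q$ contains $\fu\oplus\OO\cdot\theta^\vee$, so $H^0(E)=H^0(\ad Q)$. This establishes \eqref{param} and completes the proof of Theorem \ref{existence}.

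\subsection{Classical Groups and the Trivial Bundle}

For some classical groups, Corollary \ref{largegenus} can be supplemented by explicit families.

\begin{prop}\label{typeA}
For all $n\ge2$ and $g\ge2$, the moduli space of topologically trivial $PGL_n\C$-bundles is parametrized by modifications of the trivial bundle.
\end{prop}

\begin{proof}
On $\PP^1$, choose disjoint effective divisors $D_1,\dots,D_n$ of degree $g$, with $D_1$ supported at one point, $D_2$ at $g-1$ points, and the others reduced. At a point of multiplicity $c$ in $D_j$, modify by the diagonal matrix with $z^c$ in the $j$th place and $1$ elsewhere. Then $N=ng(n-1)+(n-1)g=g\dim G$.

A section of $E^*(g-1)$ is a traceless matrix $(\phi_{ij})$ of sections of $\OO(g-1)$. By \eqref{Edual}, the off-diagonal entries of the $j$th row vanish on $D_j$, so they are zero. The entry $\phi_{jj}$ vanishes on the support of $D_j$, so it is zero for $j\ge3$. Then $\phi_{11}=-\phi_{22}$ has $g$ zeros and also vanishes. Lemma \ref{transfer} now applies.
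\end{proof}

\begin{prop}\label{classical}
Let $G$ be $PSO_n\C$ with $n\ge5$ or $PSp_n\C$ with $n\ge4$, and suppose that $ng$ is even. Consider $k=ng/2$ modifications of type $\omega_1$ of the trivial bundle, so that $N=g\dim G$.
\begin{enumerate}
\item[(a)] If $g$ is even, they parametrize the moduli space of bundles of topological type $k[\omega_1]$.
\item[(b)] If $g$ is odd and $X$ is hyperelliptic, they do not dominate it.
\end{enumerate}
\end{prop}

For even $n$, part (a) is due to Wong \cite[\S5]{Wong}; odd $n$ adds the type $B_l$.

\begin{proof}
We first work on $\PP^1$. In the standard representation $\omega_1=\operatorname{diag}(1,0,\dots,0,-1)$, so $V:=\OO^n+s(\OO^n)$ is obtained from $\OO^n$ by allowing a simple pole along an isotropic line at each $x_i$. Identify $\g$ with $\bigwedge^2\C^n$ or $S^2\C^n$. Comparing with \eqref{Edef} in a normal trivialization shows that $E=\bigwedge^2V$ or $E=S^2V$, respectively.

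If $g$ is even, choose a basis of isotropic vectors and use each at $g/2$ points. Then $V\cong\OO(g/2)^n$ and $E\cong\OO(g)^{\dim G}$, so (a) follows from Lemma \ref{transfer}.

Write $V=\bigoplus\OO(c_j)$. Since $E$ has slope $g$, the vanishing of $H^0(E^*(g-1))$ requires $c_i+c_j=g$ for all $i\ne j$, and hence $2c_j=g$. So it never occurs for odd $g$. If $X$ is hyperelliptic, then $H^0(K)$ is pulled back from $H^0(\PP^1,\OO(g-1))$. A general modification on $X$ is supported at unramified points with distinct images, so it defines a modification on $\PP^1$ for which $H^0(X,E^*\otimes K)\cong H^0(\PP^1,E^*(g-1))$. Thus the Kodaira--Spencer map is nowhere surjective, and (b) follows by generic smoothness.
\end{proof}

\begin{rmk}
Proposition \ref{classical}(b) shows that the generality of $Q$ in Theorem \ref{maxrank} cannot be dropped, even after allowing for automorphisms. Its proof also shows that Theorem \ref{anyQ}(a) is close to optimal. Take $PSO_n\C$, a hyperelliptic curve of odd genus, and $k=n(g+1)/2-2$. The two smallest $c_j$ then have sum at most $g-1$, so the family is not dominant although $N=(g+1)\dim G-2(n-1)$.

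One question is left open: whether, for a suitable choice of types, the bundle $Q$ in Theorem \ref{existence} can always be taken to be trivial. By Corollary \ref{largegenus}, only finitely many genera are in doubt for each group.
\end{rmk}

\end{document}
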